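\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\eps{{\varepsilon}}
\def\epsbar{{\overline{\varepsilon}}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ov{\overline}
\def\wt{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Antiholomorphic parabolic unfoldings without gate sectors]
{Classifying unfoldings of antiholomorphic parabolic points without gate sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rousseau proved that generic unfoldings of an antiholomorphic parabolic point
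of codimension $k$ are classified by an unfolded \'Ecalle--Voronin modulus. We
give a proof that does not use the way in which the normalizing sectors fit
together between the fixed points. The conjugacy is built only on an annulus
surrounding all the fixed points. One residue formula and the maximum principle
then show that it has no negative Laurent part, so that it extends to the disk.
The invariance of the canonical parameters is obtained by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic germ with a parabolic point of codimension $k$ has $2k$ petals,
each with a Fatou coordinate. \'Ecalle \cite{E} and Voronin \cite{V} showed that
the transition functions between these coordinates classify the germ. Fatou
coordinates survive when the fixed point splits, by the work of Douady, Lavaurs
\cite{L}, Shishikura \cite{S} and Oudkerk \cite{O}. This led to classifications
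of unfoldings in \cite{MRR} (codimension $1$), \cite{Ri} (one parameter) and
\cite{R15} (generic unfoldings of codimension $k$).

Godin and Rousseau treated antiholomorphic parabolic germs in \cite{GR21}, and
their unfoldings in codimension $1$ in \cite{GR22}. The general case is
Rousseau's classification theorem \cite[Theorem 3.10]{R23}: \emph{two prepared
unfoldings of antiholomorphic parabolic germs are conjugate exactly when their
moduli agree.} The purpose of this paper is to give a simpler proof of that
theorem, for every $k\ge1$.

The only earlier proof known to us is that of \cite{R23}, which refers to
\cite{R15} for details. It defines a conjugacy on $2k$ spiraling sectors, and it
needs to know that these cover the disk minus the fixed points and how they
intersect. This information comes from the Douady--Estrada--Sentenac theory of
polynomial vector fields \cite{DES}. Some of the intersections, the \emph{gate
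sectors}, join two fixed points and are not recorded in the modulus. The
transition across each gate has to be computed from the periods of the fixed
points lying on one side of it.

We never examine these intersections. Equal transition functions immediately
give a conjugacy on a fixed annulus, where everything is a small perturbation of
the classical situation. We write this conjugacy as the flow of the normal form
during a variable time $u=u_++u_-$, split into its two Laurent parts. Let $\mu$
be the maximum of $|u_-|$ on a small circle $|z|=r$. The function $u_+$ defines
an approximate conjugacy on the whole disk. Its error is $O(\mu)$ and vanishes
at the $k+1$ fixed points, so it is $O(r^{k+1}\mu)$ for $|z|<2r$. A residue
formula shows that passing from the error back to $u_-$ costs only a factor
$r^{-k}$. Hence $\mu\le Cr\mu$, and $\mu=0$. The argument needs no gates, no
tree of fixed points, and no knowledge of where the sectors end or what they
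cover.

For the converse one must know that a conjugacy preserves the parameters. In
\cite{R23} this rests on the uniqueness of Kostov's normal form \cite{RT,KR}. We
deduce it directly from a system of $k+1$ linear equations.

The modulus is that of \cite{R23}. Its existence is presupposed by the statement
of the theorem, and we recall its definition without constructing it again.
Beyond this definition we use standard function theory and the Fatou coordinates
of a single parabolic germ. No classification of holomorphic unfoldings or of
their centralizers is used.

Several ingredients are borrowed. The final gluing in the parameter keeps the
distinction, made in \cite{R23}, between trivial and nontrivial transition
functions. Distortion estimates for Fatou coordinates are standard (compare
\cite{S}), as are flows with variable time (compare \cite{RT}) and the kernel
$\pi^2/\sin^2\pi Y$ for difference equations \cite{N}. Two related results,
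which we do not use, are Rib\'on's passage from conjugacies at each parameter to
an analytic family \cite{Ri}, and the classification of reversible parabolic
maps of $(\C^2,0)$ by their outer cocycles, due to Klime\v{s} and Stolovitch
\cite{KS}.

\section{Prepared families}

\subsection{Notations and generalities}

We write $\sigma(z)=\ov z$, $T_a(Y)=Y+a$ and $\D_r=\{|z|<r\}$. For $k\geq1$ and
$\eps\in(\C^k,0)$, let
\[
P_\eps(z)=z^{k+1}+\sum_{j=0}^{k-1}\eps_jz^j,\qquad
v_\eps(z)=\frac{P_\eps(z)}{1+b(\eps)z^k},
\]
where $b$ is holomorphic, and real for real $\eps$. Let $\Delta$ be the set of
$\eps$ for which $P_\eps$ has a multiple root, and let $v_\eps^t$ be the flow of
$\dot z=v_\eps(z)$. For a function $u$ we put $v_\eps^u(z)=v_\eps^{u(z)}(z)$. We
often omit the index $\eps$. Objects attached to a second family carry a tilde.

\begin{definition}
A germ of family $f_\eps$ is \emph{prepared} if $\sigma\circ f_\eps$ is
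holomorphic in $(z,\eps)$ and $\sigma\circ f_\eps-v_\eps^{1/2}$ is divisible by
$P_\eps^2$. Two families are \emph{conjugate} if there is a germ of real
analytic diffeomorphism $(z,\eps)\mapsto(H_\eps(z),\phi(\eps))$ of
$(\C\times\R^k,0)$, holomorphic in $z$, with
$H_\eps\circ f_\eps=\tilde f_{\phi(\eps)}\circ H_\eps$ for real $\eps$.
\end{definition}

The prepared form of \cite{R23} requires that, for real $\eps$, the maps
$\sigma\circ f_\eps$ and $v_\eps^{1/2}$ have the same values and derivatives at
the roots of $P_\eps$. Weierstrass division turns this into the condition above.

The second iterate $g_\eps=f_\epsbar\circ f_\eps$ is holomorphic in $(z,\eps)$,
and $g-v^1$ is divisible by $P^2$. A conjugacy extends holomorphically to
complex $\eps$, where it satisfies
\[
H_\epsbar\circ f_\eps=\tilde f_{\phi(\eps)}\circ H_\eps,\qquad
H_\eps\circ g_\eps=\tilde g_{\phi(\eps)}\circ H_\eps .
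\]

The function
\[
\frac{v^t(z)-z}{P(z)}=\frac1{1+bz^k}\int_0^t(v^s)'(z)\,ds
\]
is holomorphic in $(t,z,\eps)$ and equals $t$ at $(z,\eps)=(0,0)$. Hence
$t\mapsto v^t(z)$ is injective on any given disk when $(z,\eps)$ is small and
$P(z)\neq0$. By the implicit function theorem, every germ congruent to $z$
modulo $P$ has the form $v^u$ with $u$ holomorphic in $(z,\eps)$. In particular
\[
g=v^{1+\alpha},\qquad\text{with $\alpha$ divisible by $P$.}
\]

Suppose that two families have the same $v$. Then $v^u\circ g=v^{t_1}$ and
$\tilde g\circ v^u=v^{t_2}$, where
\begin{equation}\label{times}
t_1=1+\alpha+u\circ g,\qquad t_2=u+1+\tilde\alpha\circ v^u .
\end{equation}
So $v^u$ conjugates $g$ to $\tilde g$ if and only if the \emph{error}
\begin{equation}\label{error}
E(u)=t_1-t_2=u\circ g-u+\alpha-\tilde\alpha\circ v^u
\end{equation}
is zero. Whatever $u$ is, $E(u)$ vanishes at the roots of $P$ where it is
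defined.

\begin{remark}\label{rem:real}
If $v_0^u(z)=z+u(0)z^{k+1}+\cdots$ conjugates $f_0$ to $\tilde f_0$, then
$u(0)\in\R$. Indeed, the coefficients of $\ov z^{k+1}$ in the conjugacy equation
are $\frac12+u(0)$ and $\frac12+\ov{u(0)}$.
\end{remark}

\subsection{Invariance of the parameters}

A conjugacy preserves the multiplicity $k+1$. Since $f_0(z)=\ov z+\cdots$ and
$g_0(z)=z+z^{k+1}+\cdots$, the number $H_0'(0)$ is a real $k$-th root of unity.
It can be $-1$ only for even $k$. In that case
\[
\hat f_{\hat\eps}(z)=-f_\eps(-z),\qquad\hat\eps_j=(-1)^{j+1}\eps_j,
\]
is again prepared, and replacing $f$ by $\hat f$ changes the sign of $H_0'(0)$.

\begin{proposition}\label{prop:canonical}
Let $(H,\phi)$ conjugate two prepared families, with $H_0'(0)=1$. Then
$\phi=\mathrm{id}$, $\tilde b=b$, and $H_\eps(z)-z$ is divisible by $P_\eps$.
\end{proposition}

\begin{proof}
Take a small $\eps\notin\Delta$, and let $z_0,\dots,z_k$ be the roots of
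$P_\eps$. The roots of $P_{\phi(\eps)}$ are the points $\tilde z_i=H_\eps(z_i)$.
The multipliers $g'(z_i)=\exp v'(z_i)$ are preserved, so the nonzero numbers
$c_i=1/v'(z_i)$ are the same for the two families. Since
$1/P=z^{-k-1}+O(z^{-k-3})$ at infinity, the residue theorem gives
\[
\sum_i\frac{z_i^n}{P'(z_i)}=\delta_{nk},\qquad0\le n\le k+1 .
\]
It follows first that $b(\eps)=\sum c_i=\tilde b(\phi(\eps))$. Next, with
$q_n(z)=z^n/(1+b(\eps)z^k)$, both $\sum c_iq_n(z_i)$ and
$\sum c_iq_n(\tilde z_i)$ equal $\delta_{nk}$. Subtracting,
\begin{equation}\label{system}
\sum_iD_n(z_i)\,c_i(\tilde z_i-z_i)=0,\qquad n=1,\dots,k+1,
\end{equation}
where $D_n(z)=\int_0^1q_n'\big(z+t(H_\eps(z)-z)\big)\,dt$.

At $\eps=0$ we have $D_n=nz^{n-1}+O(z^n)$, so a nontrivial linear combination of
the $D_n$ vanishes at $0$ to order at most $k$. By Hurwitz's theorem and the
compactness of the unit sphere of coefficients, no such combination vanishes at
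all the $k+1$ points $z_i$ when $\eps$ is small. The matrix $(D_n(z_i))$ in
\eqref{system} is therefore invertible, and $\tilde z_i=z_i$. Thus
$\phi(\eps)=\eps$, and the remainder of $H_\eps(z)-z$ modulo $P_\eps$ is zero.
These identities extend to $\Delta$ by continuity.
\end{proof}

\section{The modulus and the classification}

We fix a bound $\kappa\ge1$ for the slopes of the curves below. We then take a
small radius $r_0$, and a second radius $r$ which is small in terms of $r_0$.
How small they must be depends only on $\kappa$ and on the two families being
compared. The parameter $\eps$ is taken small last. Constants $C$ and $O(\cdot)$
are independent of $r$ and $\eps$, and $o(1)$ refers to $r\to0$. We put
$R=1/(kr^k)$. Indices $j$ of sectors are taken modulo $2k$.

\subsection{The time coordinate}

Let $a_j=\frac r2e^{i\pi j/k}$. The map $p(Z)=v_\eps^Z(a_j)$ is the inverse of
the time coordinate $\int_{a_j}^zdz/v_\eps$.

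\begin{definition}
An \emph{admissible curve} at $a_j$ is a graph
$\ell=\{\gamma(y)+iy:y\in\R\}$ along which $p$ continues analytically with
values in $\D_r$. Here $\gamma$ is real, $\kappa$-Lipschitz, and zero on
$[-2R,2R]$.
\end{definition}

Let $V_n$ be the set of points at distance less than $n$ from $\ell$, and let
$V=V_{1/\sqrt r}$. Since $|v|\le Cr^{k+1}$ on $\D_{2r}$, a solution starting in
$\D_r$ stays in $\D_{2r}$ for complex times up to $r^{-k}/C$. So $p$ extends to
a holomorphic map $V\to\D_{2r}$, and $g$ lifts to
\[
G(Z)=Z+1+\alpha(p(Z))=Z+1+O(r^{k+1}).
\]

\begin{definition}
A \emph{Fatou coordinate} along $\ell$ is a univalent function $\Phi$ on $V$
such that $\Phi\circ G=\Phi+1$ wherever both sides are defined.
\end{definition}

\begin{remark}
These are the curves and coordinates of \cite[\S\S3.5--3.6]{R23}. There $\ell$
is any piecewise linear curve, with directions bounded away from the horizontal,
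that passes beside the principal hole (the lift of $\{|z|\ge r\}$ next to the
base point) with no other hole in between. The other holes tend to infinity as
$\eps\to0$, so we are free to prescribe a bounded part of $\ell$, as we have
done. The Fatou coordinate uniformizes the cylinder obtained from the strip
between $\ell$ and $G(\ell)$. Each orbit in $V$ crosses this strip once, so
$\Phi\circ G=\Phi+1$ extends it univalently to $V$.
\end{remark}

\subsection{The definition of the modulus}

Consider the ordinary sectors
\begin{align*}
S_j&=\left\{0<|z|<4r_0,\ \left|\arg z-\tfrac{\pi j}k\right|<\tfrac{3\pi}{4k}\right\},\\
S_j'&=\left\{0<|z|<3r_0,\ \left|\arg z-\tfrac{\pi j}k\right|<\tfrac{2\pi}{3k}\right\}.
\end{align*}
The \emph{overlap} of two sectors of indices $j$ and $j+1$ is the component of
their intersection around the ray $\arg z=\pi(j+\frac12)/k$.

We use the following classical fact (\cite{V}, \cite[\S21]{IY}). If
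$g_0=v_0^1+O(z^{2k+2})$ and $r_0$ is small, then $S_j$ lies in a petal on which
$\varphi\circ g_0=\varphi+1$ has a univalent solution, unique up to an additive
constant, such that
\begin{equation}\label{classical}
\varphi'-1/v_0\quad\text{is bounded on }S_j .
\end{equation}
We call it a \emph{classical Fatou coordinate}.

The modulus is defined over finitely many \emph{sectoral domains} $\Omega_s$.
They are connected open subsets of $\C^k\setminus\Delta$, adherent to $0$, which
cover the complement of $\Delta$ in a neighborhood of $0$. Complex conjugation
sends $\Omega_s$ to a sectoral domain $\Omega_{\ov s}$. For each
$\eps\in\Omega_s$ an admissible curve is given at each $a_j$. These data depend
only on $v_\eps$. Their shapes will play no role.

\begin{definition}\label{def:system}
A \emph{normalized system} for $f_\eps$ consists of Fatou coordinates
$\Phi_{j,\eps,s}$ along these curves such that the germs
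$\varphi_{j,\eps,s}=\Phi_{j,\eps,s}\circ p^{-1}$ at $a_j$ have the following
properties.
\begin{enumerate}
\item For small $\eps\in\Omega_s$, they continue to any given compact subset of
$S_j$, holomorphically in $(z,\eps)$. As $\eps\to0$ they converge there
uniformly to a classical Fatou coordinate $\varphi_{j,0}$ independent of $s$.
\item $\varphi_{-j,\epsbar,\ov s}\circ f_\eps=\ov{\varphi_{j,\eps,s}}+\frac12$.
\item The \emph{transition functions}, defined on the overlaps by
$\varphi_{j+1,\eps,s}=\Psi_{j,\eps,s}\circ\varphi_{j,\eps,s}$, have expansions
\[
\Psi_{j,\eps,s}(Y)=Y-\frac{i\pi b(\eps)}k+\sum_{n\ne0}c_{j,n,s}(\eps)e^{2\pi inY},
\]
with $c_{j,n,s}$ holomorphic on $\Omega_s$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:modulus}
Two prepared families, with normalized systems, have the same \emph{strict
modulus} if they have the same $k$ and $b$, and if
\begin{equation}\label{equiv}
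\wt\Psi_{j,\eps,s}=T_{B_s(\eps)}\circ\Psi_{j,\eps,s}\circ T_{-B_s(\eps)}
\end{equation}
for all $j$, $s$ and small $\eps\in\Omega_s$. Here the $B_s$ describe a change
of normalized system: they are holomorphic, have a common limit at $0$, and
satisfy $B_{\ov s}(\epsbar)=\ov{B_s(\eps)}$. The families have the same
\emph{modulus} if $\tilde f$ has the same strict modulus as $f$ or, when $k$ is
even, as one of $f$ and $\hat f$.
\end{definition}

This is \cite[Definition 3.9]{R23}, read in the variable $z$. That paper inverts
every second transition function, and lists only $k$ of them because (2)
determines the others. Neither convention affects \eqref{equiv}. It states the
convergence in (1) inside $\D_r$. The equation $\varphi\circ g=\varphi+1$
carries the convergence to any compact subset of $S_j$ in a fixed number of
steps. Concerning the common limit of the $B_s$, see also
Remark~\ref{rem:limits}.

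\subsection{The basic estimate}

Let $Q$ be the rectangle $|\re Z|\le2$, $|\im Z|\le2R$.

\begin{lemma}\label{lem:residue}
Let $\Phi$ be a Fatou coordinate along $\ell$. Then $\Phi'=1+o(1)$ on $V_{10}$.
Moreover, if $W$ is holomorphic with bounded derivative on $V_8$, then
\[
\sup_Q|W'|\le C\sup_{V_5}|W\circ G-W| .
\]
\end{lemma}

\begin{proof}
For $Z\in V_{10}$, the function $\Phi$ is univalent on the disk of center $Z$
and radius $r^{-1/2}-10$. Koebe's distortion theorem gives
$1=\Phi(G(Z))-\Phi(Z)=\Phi'(Z)(1+o(1))$.

Let $Z_0\in Q$, $Y_0=\Phi(Z_0)$ and $L=\Phi(\ell+\re Z_0)$. By the first part,
$L$ is a $2\kappa$-Lipschitz graph over the imaginary axis, it passes through
$Y_0$, and $\Phi(V_5)$ contains all points at distance less than $1$ from it.
There $\Theta=W\circ\Phi^{-1}$ grows at most linearly. Between $L-\frac12$ and
$L+\frac12$, the function $\pi^2\Theta(Y)/\sin^2\pi(Y-Y_0)$ has no pole other
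than $Y_0$, and its residue is $\Theta'(Y_0)$. Hence
\[
\Theta'(Y_0)=\frac1{2\pi i}\int_L
\Big(\Theta(Y+\tfrac12)-\Theta(Y-\tfrac12)\Big)
\frac{\pi^2\,dY}{\cos^2\pi(Y-Y_0)} .
\]
The bracket is the value of $W\circ G-W$ at $\Phi^{-1}(Y-\frac12)\in V_5$. Write
$Y-Y_0=x+iy$. On $L$ we have $|x|\le2\kappa|y|$, so
\[
|\cos\pi(Y-Y_0)|^2=\cos^2\pi x+\sinh^2\pi y\ge e^{2\pi|y|}/C .
\]
The absolute value of the kernel therefore has integral at most $C$.
\end{proof}

From now on the two families have the same $v_\eps$, and each has a normalized
system. Omitting $\eps$ and $s$, we compare the two systems through
\[
\chi_j(z,t)=\tilde\varphi_j(v^t(z))-\varphi_j(z),\qquad z\in S_j',\quad|t|\le4 .
\]
Since $\partial_t\chi_j=(v\tilde\varphi_j')(v^t(z))$, \eqref{classical} gives
\begin{equation}\label{chi}
|\partial_t\chi_j(z,t)-1|\le\min\left(C|z|,\tfrac1{10}\right).
\end{equation}
This holds on $S_j'$ for $\eps=0$, and on any given compact subset of $S_j'$ for
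small $\eps$. In particular $\chi_j$ is injective in $t$. Let $\Gamma_j$ be the
arc $|z|=r$, $|\arg z-\frac{\pi j}k|\le\frac\pi{2k}$.

\begin{proposition}\label{prop:estimate}
Let $\eps\in\Omega_s$ be small. For every $u$ holomorphic on $\D_{3r}$ with
$|u|\le1$, the function $w_j(z)=\chi_j(z,u(z))$ satisfies
\[
|w_j(z)-w_j(a_j)|\le Cr^{-k}\sup_{\D_{2r}}|E(u)|,\qquad z\in\Gamma_j .
\]
\end{proposition}

\begin{proof}
Let $M$ be the supremum. On $Q$, the function $w_j\circ p$ coincides with
\[
W(Z)=\wt\Phi_j\big(Z+u(p(Z))\big)-\Phi_j(Z).
\]
The derivative of $W$ is bounded on $V_8$, by the first part of
Lemma~\ref{lem:residue} and Cauchy's estimate for $u\circ p$. With $t_1,t_2$ as
in \eqref{times}, evaluated at $p(Z)$, the equations satisfied by the two Fatou
coordinates give
\[
W(G(Z))-W(Z)=\wt\Phi_j(Z+t_1)-\wt\Phi_j(Z+t_2).
\]
On $V_5$ this is at most $2M$ in absolute value. By the lemma, $|W'|\le CM$ on
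$Q$. Hence $|w_j-w_j(a_j)|\le CRM$ on $p(Q)$.

It remains to go from $\Gamma_j$ to $p(Q)$. On $S_j'\cap\{r/4<|z|<2r\}$ the time
coordinate is $(-1)^j2^kR-1/(kz^k)+O(1)$. Up to $O(1)$, it sends $\Gamma_j$ to
the half circle of center $(-1)^j2^kR$ and radius $R$ that faces $Q$. Since
$G=T_1+O(r^{k+1})$, each point of $\Gamma_j$ reaches $p(Q)$ after at most $CR$
iterations of $g$ (for odd $j$) or $g^{-1}$ (for even $j$). The orbit stays in a
compact subset of $S_j'\cap\D_{2r}$ independent of $\eps$. Along it,
\[
|w_j(g(z))-w_j(z)|=|\chi_j(z,t_1)-\chi_j(z,t_2)|\le2M .
\]
Adding these inequalities proves the proposition.
\end{proof}

\begin{corollary}\label{cor:translation}
Suppose in addition that $h=v_\eps^u$ conjugates $g_\eps$ to $\tilde g_\eps$.
Then there is a constant $t$ such that, for all $j$,
\[
\tilde\varphi_j\circ h=\varphi_j+t,\qquad\wt\Psi_j\circ T_t=T_t\circ\Psi_j .
\]
If $h^*$ is such a conjugacy at $\epsbar$ and
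$h^*\circ f_\eps=\tilde f_\eps\circ h$, then the constant of $h^*$ for the index
$\ov s$ is $\ov t$.
\end{corollary}

\begin{proof}
Since $E(u)=0$, each $w_j$ is constant. Then
$\wt\Psi_j(Y+w_j)=\Psi_j(Y)+w_{j+1}$, and the constant terms give $w_j=w_{j+1}$.
For the last assertion, compose $h^*\circ f_\eps=\tilde f_\eps\circ h$ with
$\tilde\varphi_{0,\epsbar,\ov s}$ and use Definition~\ref{def:system}(2).
\end{proof}

\subsection{From an annulus to the disk}

\begin{proposition}\label{prop:extension}
Suppose that $\wt\Psi_{j,\eps,s}=\Psi_{j,\eps,s}$ for all $j$, $s$ and small
$\eps\in\Omega_s$. After adding one suitable integer to all the
$\varphi_{j,\eps,s}$, the following holds. There are functions $u_{\eps,s}$,
bounded by $1$ and holomorphic for $z\in\D_{2r_0}$ and small $\eps\in\Omega_s$,
such that
\[
\chi_{j,\eps,s}(z,u_{\eps,s}(z))=0\qquad\text{for}\quad r\le|z|<2r_0,\quad
\left|\arg z-\tfrac{\pi j}k\right|\le\tfrac\pi{2k}.
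\]
As $\eps\to0$ they converge uniformly to a function $u_0$ independent of $s$.
The maps $h_{\eps,s}=v_\eps^{u_{\eps,s}}$ satisfy
\begin{equation}\label{conj}
h_{\epsbar,\ov s}\circ f_\eps=\tilde f_\eps\circ h_{\eps,s}.
\end{equation}
\end{proposition}

\begin{proof}
Applying $\Psi_j=\wt\Psi_j$ to the equation
$\tilde\varphi_j(v^t(z))=\varphi_j(z)$ shows that, on an overlap,
\begin{equation}\label{glue}
\chi_j(z,t)=0\quad\Longrightarrow\quad\chi_{j+1}(z,t)=0 .
\end{equation}

\emph{Step 1: the parameter $\eps=0$.} By \eqref{classical}, the derivative of
$\varphi_j-\tilde\varphi_j$ is bounded. So there are constants $d_j$ such that,
for $t$ in any bounded set,
\begin{equation}\label{chi0}
\chi_j(z,t)=t-d_j+O(z)\qquad\text{as $z\to0$ in $S_j'$.}
\end{equation}
By Rouch\'e's theorem, $\chi_j(z,\cdot)$ has a single root $d_j+O(z)$ in any
given disk around $d_j$ when $z$ is small. By \eqref{glue}, all the $d_j$ have
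the same value $d$, and the roots form one holomorphic germ $u_0$ with
$u_0(0)=d$. The map $v_0^{u_0}=\tilde\varphi_j^{-1}\circ\varphi_j$ conjugates
$f_0$ to $\tilde f_0$ by Definition~\ref{def:system}(2). So $d$ is real, by
Remark~\ref{rem:real}.

Adding an integer to all the $\varphi_{j,\eps,s}$ gives a normalized system with
the same transition functions, so we may assume $|d|\le\frac12$. The remainder
in \eqref{chi0} depends only on $g_0$ and $\tilde g_0$. As $r_0$ is small, it is
less than $\frac14$ for $z\in S_j'$ and $|t|\le4$. Thus $u_0$ is defined on
$\D_{3r_0}$, and $|u_0|<\frac34$.

\emph{Step 2: the annulus.} Let $A=\{r/2\le|z|\le5r_0/2\}$, and let
$\eps\in\Omega_s$ be small. By Rouch\'e's theorem and \eqref{glue}, the roots of
the $\chi_j(z,\cdot)$ still form one function $u$ on $A$. It is holomorphic in
$(z,\eps)$ and tends uniformly to $u_0$. On $|z|=r_0$ the times \eqref{times}
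satisfy $\chi_j(z,t_1)=1=\chi_j(z,t_2)$, so $E(u)=0$ there.

\emph{Step 3: the disk.} Write $u=u_++u_-$, where $u_-$ collects the negative
powers in the Laurent series. By Cauchy's formula, $u_+\to u_0$ uniformly on
$\D_{2r_0}$, so $|u_+|\le1$ there. Put
\[
\mu=\max_{|z|=r}|u_-|=\max_{|z|\ge r}|u_-| .
\]
On $|z|=r_0$, formula \eqref{error} gives $|E(u_+)|=|E(u_+)-E(u)|\le C\mu$. But
$E(u_+)$ is holomorphic on $\ov\D_{r_0}$ and vanishes at the roots of $P$, which
are simple. The maximum principle applied to $E(u_+)/P$ yields
\[
|E(u_+)|\le C\mu|P|\le C\mu r^{k+1}\qquad\text{on }\D_{2r}.
\]
By Proposition~\ref{prop:estimate}, the function $w_j(z)=\chi_j(z,u_+(z))$
varies by at most $Cr\mu$ on $\Gamma_j$. On the other hand
$w_j=\chi_j(z,u_+)-\chi_j(z,u)$, so \eqref{chi} gives $|w_j+u_-|\le Cr\mu$ on
$\Gamma_j$. Therefore $u_-$ varies by at most $Cr\mu$ on each of the $2k$ arcs,
and hence on the circle $|z|=r$. Its mean on this circle is zero. We conclude
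that
\[
\mu\le Cr\mu .
\]
Since $r$ is small, $\mu=0$. Thus $u_{\eps,s}=u_+$ extends $u$ to the disk.

Finally, near $z=r_0$, the univalent function $\tilde\varphi_{0,\epsbar,\ov s}$
sends both sides of \eqref{conj} to $\ov{\varphi_{0,\eps,s}}+\frac12$. So
\eqref{conj} holds there, and on $\D_{r_0}$ by analytic continuation.
\end{proof}

\begin{remark}
A conjugacy on an annulus need not extend in general. For $g(z)=z/(1-z)$ and
$\zeta=-1/z$, the map $\zeta\mapsto\zeta+\delta e^{2\pi i\zeta}$ commutes with
$g$ on a given annulus when $\delta$ is tiny. It is Lemma~\ref{lem:residue},
through the infinite length of $\ell$, that excludes such terms.
\end{remark}

\subsection{The classification theorem}

\begin{theorem}[Rousseau]
Two prepared unfoldings of antiholomorphic parabolic germs are conjugate exactly
when they have the same modulus.
\end{theorem}

\begin{proof}
Replacing $f$ by $\hat f$ if necessary, it suffices to show that the strict
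moduli agree if and only if there is a conjugacy with $H_0'(0)=1$.

Let $H$ be such a conjugacy. By Proposition~\ref{prop:canonical}, the families
have the same $v_\eps$, the parameter is preserved, and $H=v^u$. The value of
$u$ at the origin is real by Remark~\ref{rem:real}. After composing $H$ with an
iterate of $g$, we may therefore assume $|u|\le1$ near the origin.
Corollary~\ref{cor:translation} gives \eqref{equiv} with
\[
B_s(\eps)=\tilde\varphi_{0,\eps,s}(H_\eps(a_0))-\varphi_{0,\eps,s}(a_0),
\]
as well as $B_{\ov s}(\epsbar)=\ov{B_s(\eps)}$. The formula shows that the $B_s$
are holomorphic and have a common limit.

Conversely, suppose that \eqref{equiv} holds. Adding $B_s(\eps)$ to the
$\varphi_{j,\eps,s}$ makes the transition functions equal, and
Proposition~\ref{prop:extension} provides functions $u_{\eps,s}$. We must make
them independent of $s$.

Call $s$ \emph{trivial} if all the $\wt\Psi_{j,\eps,s}$ are translations. Then
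$\ov s$ is trivial too, by Definition~\ref{def:system}(2). For such $s$ one
constant is still free, and we fix it as follows. For $|t|<1$, let
$\tau_s(\eps,t)$ be the solution of $\chi_{0,\eps,s}(r_0,\tau)=t$, and put
\[
\Lambda_s(\eps,t)=\tau_s(\eps,t)+\ov{\tau_{\ov s}(\epsbar,\ov t)}-2\re u_0(r_0).
\]
This function is holomorphic, $|\partial_t\Lambda_s-2|<1$ by \eqref{chi}, and
$\Lambda_s(\eps,0)\to0$ as $\eps\to0$. So it is injective in $t$ and has one
zero $t_s(\eps)$. This zero is holomorphic, tends to $0$, and satisfies
$t_{\ov s}(\epsbar)=\ov{t_s(\eps)}$. We add it to the $\varphi_{j,\eps,s}$,
which does not change the transition functions, and we apply
Proposition~\ref{prop:extension} again. Now $\Lambda_s(\eps,0)=0$ for every
trivial $s$.

Let $\eps\in\Omega_s\cap\Omega_{s'}$ be small. Apply
Corollary~\ref{cor:translation} to $h_{\eps,s'}$, with the Fatou coordinates of
index $s$. The constant
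\[
t(\eps)=\chi_{0,\eps,s}\big(r_0,u_{\eps,s'}(r_0)\big)
\]
is continuous in $\eps$ and tends to $0$. The translation by $t(\eps)$ commutes
with the $\wt\Psi_{j,\eps,s}$, that is,
\begin{equation}\label{fourier}
\tilde c_{j,n,s}(\eps)\big(e^{2\pi int(\eps)}-1\big)=0
\qquad\text{for all $j$ and all $n\neq0$.}
\end{equation}
If $s$ is not trivial, one fixed coefficient $\tilde c_{j,n,s}$ is nonzero on a
dense subset of the connected set $\Omega_s$. Then $nt(\eps)\in\Z$, and
$t(\eps)=0$ for small $\eps$. If $s'$ is not trivial, we exchange the two
indices. If both are trivial, the last assertion of
Corollary~\ref{cor:translation} gives
\[
\Lambda_s(\eps,t(\eps))=\Lambda_{s'}(\eps,0)=0=\Lambda_s(\eps,0),
\]
and again $t(\eps)=0$. In every case $u_{\eps,s}=u_{\eps,s'}$, since $\chi_0$ is
injective in $t$.

The $u_{\eps,s}$ thus form one bounded holomorphic function $u$, defined for
$z\in\D_{2r_0}$ and small $\eps\notin\Delta$. By Riemann's extension theorem it
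extends holomorphically across $\Delta$. Then $H=v^u$ is holomorphic in
$(z,\eps)$ and $H_0'(0)=1$. By \eqref{conj} and continuity,
$H_\eps\circ f_\eps=\tilde f_\eps\circ H_\eps$ for real $\eps$.
\end{proof}

\begin{remark}\label{rem:limits}
The theorem remains true if the limits of the $B_s$ in
Definition~\ref{def:modulus} are allowed to depend on $s$. Step~1 then gives one
constant $d_s$ for each $s$, with $d_{\ov s}=\ov{d_s}$. Enlarge the bounds on
$|u|$ and $|t|$ by $\max|d_s|$, and take the radii small accordingly. Steps~1--3
produce conjugacies from $g_\eps$ to $\tilde g_\eps$ over each $\Omega_s$, now
without using Definition~\ref{def:system}(2).

Let $\Pi_s$ be the group of all $t\in\C$ such that $nt\in\Z$ whenever some
$\tilde c_{j,n,s}\not\equiv0$. Adding $t\in\Pi_s$ to the $\varphi_{j,\eps,s}$
preserves the transition functions and adds $t$ to $d_s$. If
$\Omega_s\cap\Omega_{s'}$ accumulates at $0$, then $t(\eps)\to d_{s'}-d_s$ in
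\eqref{fourier}, so $d_{s'}-d_s\in\Pi_s$. The complement of $\Delta$ in a ball
is connected. We can therefore change the $d_s$, one after another, into any
given $d_{s_0}$. This shows that $d_{s_0}-d_s\in\Pi_s$ for all $s_0$ and $s$.

If some $s_0$ is not trivial, then $\ov{d_{s_0}}-d_{s_0}\in\Pi_{s_0}\subset\R$,
so $d=d_{s_0}$ is real. Otherwise every $\Pi_s$ is $\C$, and we take $d=0$. The
functions $B_s+d-d_s$ then satisfy Definition~\ref{def:modulus} as stated.
\end{remark}

\end{document}
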